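\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sym}{{\mathbb S}}
\newcommand{\K}{{\mathcal K}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{One-skeleta, interpolation and Thom classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillemin and Zara proved that the cohomology ring of a three-independent,
non-cyclic one-skeleton, $(\Gamma,\alpha)$, is a free module over the
symmetric algebra $\Sym(\fg^*)$, with $b_{2i}(\Gamma)$ generators in dimension
$2i$. Their proof rests on graph-theoretic versions of blowing-up, symplectic
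reduction and symplectic cutting. In this article we give a direct proof,
about a page long, in which the generators are built one vertex at a time by
Newton interpolation. The same argument gives the later reduction of the
problem to two-dimensional slices, and the surjectivity of the Kirwan map with
no genericity hypothesis.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Let $G$ be a torus with Lie algebra $\fg$, and let $M$ be a compact
Hamiltonian $G$-manifold with finitely many fixed points, at each of which the
isotropy weights are pairwise linearly independent. The fixed points and the
invariant two-spheres joining them form a graph, $\Gamma$, whose oriented edges
carry weights $\alpha_e\in\fg^*$. By a theorem of Goresky, Kottwitz and
MacPherson \cite{GKM}, the equivariant cohomology of $M$ is the ring
$H(\Gamma,\alpha)$ of maps, $f$, from the vertices of $\Gamma$ to
$\Sym(\fg^*)$ such that
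\begin{equation}
\label{eq:gkm}
f(p)\equiv f(q) \pmod{\alpha_e}
\qquad\text{for every edge $e$ from $p$ to $q$.}
\end{equation}
Morse theory on $M$ shows that this ring is a free module with one generator
for each vertex.

Guillemin and Zara \cite{GZ1} discovered that the manifold can be dispensed
with. They axiomatized the pair $(\Gamma,\alpha)$ under the name
\emph{abstract one-skeleton} and proved the following result
\cite[Theorems 2.4.1--2.4.4]{GZ1}. (All the terms are defined in
Section~\ref{sec:skeleta}.)

\begin{maintheorem}
Let $(\Gamma,\alpha)$ be a $d$-valent one-skeleton which is three-independent
and non-cyclic, and let $\xi$ be any acyclic polarizing vector. Then:
\begin{enumerate}
\item Every vertex, $p$, has a \emph{Thom class}: an element
$\tau_p\in H^{2\sigma(p)}(\Gamma,\alpha)$, supported on the flow-out $F_p$,
whose value at $p$ is the product of the weights of the descending edges
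at~$p$.
\item Any choice of one Thom class for each vertex is a basis of
$H(\Gamma,\alpha)$ over $\Sym(\fg^*)$. Thus $H(\Gamma,\alpha)$ is free, with
$b_{2k}(\Gamma)$ generators in dimension $2k$, and
\begin{equation}
\label{eq:dim}
\dim H^{2m}(\Gamma,\alpha)=\sum_{k=0}^{d} b_{2k}(\Gamma)\,\dim\Sym^{m-k}(\fg^*).
\end{equation}
\item If $\sigma(q)>\sigma(p)$ for all $q\in F_p-\{p\}$, then $\tau_p$ is
unique.
\end{enumerate}
\end{maintheorem}

The proof in \cite{GZ1} starts with \eqref{eq:dim}. One realizes $\Gamma$ as a
reduction of the product of $\Gamma$ with an edge, shows that for generic
$\xi$ successive reductions differ by a blow-up and a blow-down, and computes
the effect of each of these on cohomology. The Thom classes then come from a
dimension count. This argument is reproduced in \cite{BGH}. The
generalizations by Guillemin and Zara \cite{GZ2} and by McDaniel \cite{McD},
which drop three-independence, also follow cross-sections of $\Gamma$ through
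critical values, and use in addition integration on hypergraphs.

Our question is: \emph{Can one simply solve the congruences \eqref{eq:gkm},
vertex by vertex, from the bottom of the graph to the top?} We will see that
one can. To define $f$ at a new vertex, $p$, one needs a polynomial with
prescribed restrictions to the hyperplanes $\alpha_e=0$, one for each
descending edge at $p$. Any two of these prescriptions agree where the
hyperplanes meet, since the two edges can be continued downward, within the
plane that their weights span, to a common vertex. By three-independence this
pairwise agreement is all that Newton's interpolation procedure requires.

The ingredients have precedents. Extending sections over one vertex at a time
is the method of Braden and MacPherson \cite{BM}, and the property that we
establish is called flabbiness in the theory of sheaves on moment graphs (see
\cite{Fi}). The closest earlier statement that we know is in
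\cite[\S 1.7]{BM}. There, for the intersection cohomology sheaf on the moment
graph \emph{of an algebraic variety}, it is observed that the relations at a
vertex can be read off from planar subgraphs, and that in the
three-independent case they all come from pairs of monotone paths. Pairs of
paths descending to the bottom of a slice are also used in
\cite[\S 2.4]{McD}, to compute holonomy. Interpolation from consistent data on
flats is a classical subject; see \cite{BDR}. What we add is the observation
that these ideas prove the Main Theorem outright, for every abstract
one-skeleton to which it applies. No result from these papers is assumed in
the proof.

The article has three sections. The first contains the definitions, together
with Bolker's argument that the Betti numbers are well defined. The second is
the proof of the Main Theorem. In the third, which is not needed for that
proof, we apply the same method to the hard half of the theorem of
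\cite{GZ2} and \cite{McD}, and to the Kirwan map.

\section{\bf Abstract one-skeleta}
\label{sec:skeleta}

\subsection{\bf The axioms and the cohomology ring}

Let $\fg$ be a finite dimensional real vector space and let
$S=\Sym(\fg^*)$ be the ring of polynomial functions on $\fg$, with real or
complex coefficients. We put $\Sym^j(\fg^*)=0$ for $j<0$. For a subspace
$W\subset\fg^*$ we write $(W)$ for the ideal of $S$ that it generates.

Let $\Gamma$ be a finite $d$-valent graph with vertex set $V$. An oriented
edge, $e$, runs from $i(e)$ to $t(e)$, its reverse is $\bar e$, and $E_p$ is
the set of oriented edges with $i(e)=p$.

\begin{definition}
Suppose that each oriented edge has a non-zero \emph{weight},
$\alpha_e\in\fg^*$. The pair $(\Gamma,\alpha)$ is a \emph{one-skeleton} if:
\begin{enumerate}[{A}1.]
\item Any two of the weights $\alpha_e$, $e\in E_p$, are linearly independent.
\item $\alpha_{\bar e}$ is a negative multiple of $\alpha_e$.
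\item For each $e$ there is a bijection $\theta_e:E_{i(e)}\to E_{t(e)}$ such
that, for all $e'\in E_{i(e)}$,
$$\alpha_{\theta_e(e')}\in\RR_{>0}\,\alpha_{e'}+\RR\,\alpha_e .$$
\end{enumerate}
It is \emph{three-independent} if, in addition, any three of the weights
$\alpha_e$, $e\in E_p$, are linearly independent, for every $p$.
\end{definition}

For $U\subset V$ let $H(U)$ be the set of maps $f:U\to S$ which satisfy
\eqref{eq:gkm} on all edges having both endpoints in $U$. The
\emph{cohomology ring} is $H(\Gamma,\alpha)=H(V)$, and
$H^{2m}(\Gamma,\alpha)$ consists of the classes with values in
$\Sym^m(\fg^*)$. Since the weights are homogeneous, the homogeneous components
of a class are again classes.

Given a subspace $W\subset\fg^*$, let $\Gamma_W$ be the graph with vertex set
$V$ whose edges are those with $\alpha_e\in W$. If $e$ is such an edge then, by
A3, $\theta_e(e')$ belongs to $\Gamma_W$ exactly when $e'$ does. Hence each
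connected component of $\Gamma_W$ is a one-skeleton. When $\dim W=2$ we call
these components \emph{slices}.

\subsection{\bf Betti numbers}

A vector $\xi\in\fg$ is \emph{polarizing} if $\alpha_e(\xi)\neq0$ for all $e$.
We then call $e$ \emph{descending} if $\alpha_e(\xi)<0$. By A2, exactly one of
$e$ and $\bar e$ is descending. The \emph{index}, $\sigma(p)$, is the number of
descending edges in $E_p$, and the \emph{Betti number} $b_{2k}(\Gamma)$ is the
number of vertices of index $k$. The next lemma and its proof are due to
Bolker (see \cite[Theorem 1.3.1]{GZ1}); we include them to keep the article
self-contained.

\begin{lemma}
\label{lem:betti}
The Betti numbers of a one-skeleton are the same for all polarizing vectors.
\end{lemma}

\begin{proof}
It is enough to let $\xi$ cross one of the hyperplanes $\ker\alpha_e$, say
$L$, at a point $\eta$ which lies on no other. The edges that change direction
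are those with $\ker\alpha_e=L$, and by A1 each $E_p$ contains at most one of
them. Let $e$ be such an edge, from $p$ to $q$. By A1 and A3,
$\theta_e(e)=\bar e$, and for the remaining $e'\in E_p$ the numbers
$\alpha_{e'}(\eta)$ and $\alpha_{\theta_e(e')}(\eta)$ are non-zero and have the
same sign. So, for $\xi$ near $\eta$, the vertices $p$ and $q$ have the same
number, $r$, of descending edges other than $e$ and $\bar e$. The crossing
therefore just makes $p$ and $q$ exchange the indices $r$ and $r+1$.
\end{proof}

\subsection{\bf Non-cyclic one-skeleta}

A polarizing vector is \emph{acyclic} if there is no closed path made of
descending edges.

\begin{definition}
A one-skeleton is \emph{non-cyclic} if it has an acyclic polarizing vector and
$b_0(\Gamma_0)=1$ for every slice $\Gamma_0$.
\end{definition}

Fix an acyclic $\xi$, and write $q\preceq p$ if there is a descending path,
possibly of length zero, from $p$ to $q$. This is a partial order on $V$. The
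\emph{flow-out} of $p$ is $F_p=\{q\;;\;p\preceq q\}$. A set $U\subset V$ is a
\emph{lower set} if $p\in U$ and $q\preceq p$ imply $q\in U$.

In a non-cyclic one-skeleton each slice has exactly one vertex at which no edge
of the slice descends. (By Lemma~\ref{lem:betti} this holds for our $\xi$,
whichever vector was used to compute $b_0$.) We call it the \emph{bottom} of
the slice. If one starts anywhere in a slice and follows its descending edges
for as long as possible, one must stop, by acyclicity, and one can stop only at
the bottom. Thus:
\begin{equation}
\label{eq:bottom}
\text{\emph{Each vertex of a slice has a descending path, in the slice, to its
bottom.}}
\end{equation}

\section{\bf The module structure of $H(\Gamma,\alpha)$}
\label{sec:proof}

In this section $(\Gamma,\alpha)$ and $\xi$ are as in the Main Theorem.

\subsection{\bf Interpolation on hyperplanes}

\begin{lemma}
\label{lem:interp}
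Let $\alpha_1,\dots,\alpha_r\in\fg^*$ be such that any three or fewer of them
are linearly independent, and let $f_1,\dots,f_r\in S$ satisfy
$$f_i\equiv f_j \pmod{(\alpha_i,\alpha_j)}\qquad\text{for all } i,j.$$
Then there is a $g\in S$ with $g\equiv f_i\pmod{\alpha_i}$ for all $i$.
\end{lemma}

\begin{proof}
Suppose, inductively, that $g\equiv f_i\pmod{\alpha_i}$ for all $i<k$. For
each such $i$,
$$f_k-g=(f_k-f_i)+(f_i-g)\in(\alpha_i,\alpha_k),$$
so $\alpha_i$ divides $f_k-g$ in the polynomial ring $S/(\alpha_k)$. In that
ring $\alpha_1,\dots,\alpha_{k-1}$ are non-zero linear forms, no two of them
proportional. By unique factorization their product divides $f_k-g$, that is,
\begin{equation}
\label{eq:newton}
f_k-g\equiv h\,\alpha_1\cdots\alpha_{k-1}\pmod{\alpha_k}
\end{equation}
for some $h\in S$. Then $g+h\,\alpha_1\cdots\alpha_{k-1}$ satisfies the first
$k$ congruences.
\end{proof}

\subsection{\bf The extension theorem}

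\begin{theorem}
\label{th:ext}
If $U$ is a lower set, every $f\in H(U)$ extends to an element of
$H(\Gamma,\alpha)$.
\end{theorem}

\begin{proof}
If $U\neq V$, let $p$ be a minimal vertex of $V-U$. Then $U\cup\{p\}$ is a
lower set, so by induction it suffices to extend $f$ to $p$. The edges from $p$
to $U$ are exactly the descending edges at $p$. Let $\alpha_1,\dots,\alpha_r$
be their weights and $q_1,\dots,q_r$ their terminal vertices. We need a value
$f(p)$ with
\begin{equation}
\label{eq:need}
f(p)\equiv f(q_i)\pmod{\alpha_i},\qquad i=1,\dots,r.
\end{equation}

For $i\neq j$ let $W$ be the plane spanned by $\alpha_i$ and $\alpha_j$. The
component of $\Gamma_W$ through $p$ contains $q_i$ and $q_j$. By
\eqref{eq:bottom} there are descending paths in it from $q_i$ and from $q_j$ to
its bottom, $b$. These paths stay in $U$, since $U$ is a lower set, and all
their weights lie in $W$. Hence
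$$f(q_i)\equiv f(b)\equiv f(q_j)\pmod{(\alpha_i,\alpha_j)},$$
and Lemma~\ref{lem:interp} provides a solution of \eqref{eq:need}.
\end{proof}

\subsection{\bf Thom classes}
\label{ssec:thom}

We can now prove the Main Theorem. Let $\Lambda_p$ be the product of the
weights of the descending edges at $p$. It has degree $\sigma(p)$.

\begin{proof}[Proof of (1)]
The set $U=(V-F_p)\cup\{p\}$ is a lower set, and the edges from $p$ to the rest
of $U$ are the descending edges at $p$. So the map which equals $\Lambda_p$ at
$p$ and $0$ on the rest of $U$ belongs to $H(U)$. Extend it by
Theorem~\ref{th:ext}, and let $\tau_p$ be the homogeneous component of the
extension with values in $\Sym^{\sigma(p)}(\fg^*)$.
\end{proof}

The other two parts follow by the usual triangularity argument, as in
\cite{GZ1}. Since the factors of $\Lambda_q$ are pairwise non-proportional,
\eqref{eq:gkm} gives:
\begin{equation}
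\label{eq:div}
\text{\emph{If a class $f$ vanishes at all vertices below $q$, then
$\Lambda_q$ divides $f(q)$.}}
\end{equation}

\begin{proof}[Proof of (2)]
Number the vertices $p_1,\dots,p_N$ so that $p_i\preceq p_j$ implies $i\leq j$.
Then $\tau_{p_j}$ vanishes at $p_1,\dots,p_{j-1}$ but not at $p_j$, so the Thom
classes are linearly independent over $S$. If a class $f$ vanishes at
$p_1,\dots,p_{j-1}$, then $f(p_j)=h\Lambda_{p_j}$ by \eqref{eq:div}, and
$f-h\tau_{p_j}$ vanishes at $p_1,\dots,p_j$. Doing this for $j=1,\dots,N$
writes any class as a combination of Thom classes. Exactly $b_{2k}(\Gamma)$ of
them have dimension $2k$, which gives \eqref{eq:dim}.
\end{proof}

\begin{proof}[Proof of (3)]
The difference of two Thom classes at $p$ is supported on $F_p-\{p\}$. If it
were not zero, then at a minimal vertex, $q$, of its support its value would be
a non-zero polynomial of degree $\sigma(p)$ divisible by $\Lambda_q$. This is
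impossible when $\sigma(q)>\sigma(p)$.
\end{proof}

\section{\bf Applications}

\subsection{\bf One-skeleta which are not three-independent}

Lemma~\ref{lem:interp} fails for the forms $x$, $y$, $x+y$ and the data $0$,
$0$, $x$. The remedy is to treat coplanar weights together. This proves the
hard implication of \cite[Theorem 2.2]{GZ2} and of its extension
\cite[Theorem 1.1]{McD}. (For the converse implication, which is the easy one,
see those papers.)

\begin{theorem}
Let $(\Gamma,\alpha)$ be any one-skeleton and $\xi$ an acyclic polarizing
vector. Suppose that every slice, regarded as a one-skeleton in its own right,
has a Thom class at each of its vertices. Then Theorem~\ref{th:ext} and all the
conclusions of the Main Theorem hold for $(\Gamma,\alpha)$.
\end{theorem}

\begin{proof}
Section~\ref{ssec:thom} uses only A1 and Theorem~\ref{th:ext}, so we just have
to solve \eqref{eq:need}. We keep the notation used there and put
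$f_i=f(q_i)$.

Let $W$ be a plane spanned by two of the $\alpha_i$, let $\Gamma_0$ be the
component of $\Gamma_W$ through $p$, and let $U_0$ be the set of its vertices
that lie in $U$. This is a lower set of $\Gamma_0$. The subtraction procedure
in the proof of (2), run on $\Gamma_0$ over the vertices of $U_0$, writes
$f|_{U_0}$ as the restriction of an $S$-linear combination of Thom classes of
$\Gamma_0$. The value, $g_W$, of this combination at $p$ satisfies
$$g_W\equiv f_i\pmod{\alpha_i}\qquad\text{whenever }\alpha_i\in W.$$

Now suppose that $g\equiv f_i\pmod{\alpha_i}$ for all $i<k$. Sort
$\alpha_1,\dots,\alpha_{k-1}$ according to the plane, $W$, that each spans with
$\alpha_k$, and let $\pi_W$ be the product of those which lie in $W$. Each
factor of $\pi_W$ divides $g_W-g$, so $\pi_W$ does too. Since
$g_W\equiv f_k\pmod{\alpha_k}$, it follows that $\pi_W$ divides $f_k-g$ in
$S/(\alpha_k)$. In this ring forms from different planes are non-zero and not
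proportional, so the $\pi_W$ are pairwise coprime. Their product is
$\alpha_1\cdots\alpha_{k-1}$. Thus \eqref{eq:newton} holds, and the induction
proceeds as in Lemma~\ref{lem:interp}.
\end{proof}

\subsection{\bf The Kirwan map}

We return to the hypotheses of the Main Theorem. Let $\phi:V\to\RR$ be strictly
decreasing along descending edges, let $c\notin\phi(V)$, and let $V_c$ be the
set of edges with $\phi(t(e))<c<\phi(i(e))$. Define $H(\Gamma_c)$ to be the
ring of families
$$u_e\in S/(\alpha_e),\qquad e\in V_c,$$
such that $u_e$ and $u_{e'}$ have the same image in $S/(W)$ whenever $W$ is a
plane and $e$ and $e'$ lie in the same component of $\Gamma_W$.

This is the cohomology ring of the reduced one-skeleton of
\cite[\S 2.3]{GZ1}. Indeed, that one-skeleton has vertex set $V_c$, with an
edge joining $e$ to $e'$ when they lie in a common slice. The weight of this
edge spans $W\cap\fg_\xi^*$, where $\fg^*_\xi$ is the annihilator of $\xi$.
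The inclusion $\Sym(\fg_\xi^*)\subset S$ induces an isomorphism of
$\Sym(\fg_\xi^*)$ with $S/(\alpha_e)$, under which the ideal generated by this
weight corresponds to the image of $(W)$.

A class is constant modulo $(W)$ on each component of $\Gamma_W$, so there is a
\emph{Kirwan map}
$$\K_c:H(\Gamma,\alpha)\to H(\Gamma_c),\qquad
\K_c(f)_e=f(i(e))\bmod\alpha_e .$$
The following result is proved in \cite[Theorem 2.5.3]{GZ1} for generic $\xi$.

\begin{theorem}
For every acyclic polarizing vector $\xi$, the map $\K_c$ is surjective.
\end{theorem}

\begin{proof}
Let $u\in H(\Gamma_c)$, and represent each $u_e$ by a polynomial. We first
define $f$ on the vertices with $\phi>c$, in order of increasing $\phi$. At $p$
we require that $f(p)\equiv v_e\pmod{\alpha_e}$ for each descending
$e\in E_p$, where $v_e=u_e$ if $e\in V_c$, and $v_e=f(t(e))$ otherwise.

By Lemma~\ref{lem:interp} it suffices to check that $v_e\equiv v_{e'}$ modulo
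$(W)$, where $W$ is spanned by the weights of two such edges, $e$ and $e'$. By
\eqref{eq:bottom}, both edges can be continued to descending paths in
$\Gamma_W$ ending at the same vertex, $b$. If $\phi(b)>c$, then
$v_e\equiv f(b)\equiv v_{e'}$ modulo $(W)$. If $\phi(b)<c$, the two paths
contain edges $a,a'\in V_c$, and
$v_e\equiv u_a\equiv u_{a'}\equiv v_{e'}$ modulo $(W)$.

The same construction, applied to $-\xi$, $-\phi$ and $-c$, defines $f$ on the
vertices with $\phi<c$. Then $f$ satisfies \eqref{eq:gkm} on the edges that do
not cross the level $c$, and at both ends of an edge $e\in V_c$ it is congruent
to $u_e$ modulo $\alpha_e$. So $f\in H(\Gamma,\alpha)$ and $\K_c(f)=u$.
\end{proof}

\end{document}
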